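# A subharmonicity criterion and Zubov's problem for linear differential equations with a parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which functions of the real parameter $\mu$ occur as the $k$th Lyapunov exponent of a system $\dot x=\mu A(t)x$ with bounded coefficients, for every dimension $n\ge2$ and every $k$. The question goes back to Zubov. It had been answered by Karpuk for the largest exponent when unbounded coefficients are allowed. With bounded coefficients, a function is a largest exponent if and only if it is an upper limit of continuous functions, has a linear minorant, and is obtained from a subharmonic function of at most linear growth by lowering values on a set of capacity zero. For each of the other exponents, every upper-limit function bounded in modulus by a multiple of $|\mu|$ occurs. We also describe the sets of exponential stability, the lower exponents for unbounded coefficients, and the joint spectra whose smallest exponent has a linear minorant.

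## 1. Introduction

Consider the family of linear ordinary differential equations

$$\dot x=\mu A(t)x,\qquad x(t)\in\mathbb R^n,\quad t\ge0,\quad \mu\in\mathbb R,\tag{1}$$

and let $\lambda_1(\mu)\ge\dots\ge\lambda_n(\mu)$ be its Lyapunov exponents (LEs). We write $\mathcal M_n^*$ for the class of piecewise continuous real matrix functions $A$, and $\mathcal M_n$ for the subclass of bounded ones. If $A$ is constant, or if $n=1$ and $A$ is bounded, each LE is linear in $\mu$ on both half-lines. Zubov [18, p. 408, Problem 1] asked how the LEs of (1) are related in general to those of $\dot x=A(t)x$. Regarding each exponent as a function of $\mu$, as in [8], **the problem is:** *given $n\ge2$ and $1\le k\le n$, to describe all functions $\mu\mapsto\lambda_k(\mu)$ that arise from families (1).*

We give this description in $\mathcal M_n$ for all $n$ and $k$. For $k=1$ the answer comes from potential theory. Apart from two conditions already present for unbounded coefficients, the only restriction is that $\lambda_1$ lies below a subharmonic function $u(z)\le M|z|$ and agrees with it outside a polar set (Theorem 3.4). For $k\ge2$ there is no such restriction (Theorem 4.2). The latter result also holds in $\mathcal M_n^*$. Together with Karpuk's theorem [7], it therefore completes the description of every individual exponent in that class too.

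The main difficulty is to realize a given function with bounded coefficients. Any continuous dependence on $\mu$ can be approximated by transition matrices, but the time this takes is not controlled. We use instead an exact synthesis of planar systems whose duration is a logarithmic integral, and we show that subharmonicity bounds this integral.

**Motivation and related work.** The parameter in (1) is the ratio between the time scales of the state and of the coefficients. Equivalently, $1/\mu$ multiplies the derivative, as in singular perturbation theory. Exponents of families that depend linearly on a parameter also arise as master stability functions of networks [12]. In these settings the coefficients are bounded, and one wants to know for which parameters the system is exponentially stable.

Millionshchikov [11] showed that LEs depend on parameters as functions of the second Baire class. For families $A(t,\mu)$ that are merely continuous in $\mu$, uniformly in $t$, the possible spectra were described by Barabanov, Bykov and Karpuk [1] and, for unbounded coefficients, by Bykov [3]. Such results allow the coefficients to be arbitrary continuous functions of $\mu$, a freedom that (1) does not have.

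The work closest to ours is that of Karpuk [7, 8]. He proved that $f:\mathbb R\to[-\infty,\infty]$ is the largest exponent of (1) for some $A\in\mathcal M_n^*$, $n\ge2$, exactly when four conditions hold:

- all sets $\{f\ge r\}$ are $G_\delta$;
- $f(0)=0$;
- $f\ge0$ on one of the half-lines;
- $f(\mu)\ge b\mu$ for some $b$, unless $f\equiv+\infty$ on one of the open half-lines.

For bounded coefficients, the set of $\mu$ for which (1) is Lyapunov irregular was studied by Makarov [10]. Lipnitskii [9] proved that these sets are exactly the $G_{\delta\sigma}$ sets not containing $0$. We know of no earlier description of any exponent of (1) in $\mathcal M_n$, $n\ge2$, or of a lower exponent in $\mathcal M_n^*$. In contrast with the results just quoted, the answer in $\mathcal M_n$ involves logarithmic capacity (Corollary 3.6).

Subharmonicity of the largest exponent in a complex parameter is a familiar tool for ergodic cocycles, due to Herman [6] and to Craig and Simon [4]. The necessity part of Theorem 3.4 is the same observation, and our contribution there is the converse. The synthesis step belongs to the theory of canonical systems of Potapov [14] and de Branges [5], and the approximation step uses standard ideas on weighted polynomials [16]. Perron [13] discovered that exponentially small perturbations can change LEs. We use this effect to place the lower exponents.

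**Notation.** We write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the Euclidean norm and inner product, $\|\cdot\|$ for the operator norm, and $e_1,\dots,e_n$ for the standard basis. We put $a^\pm=\max(\pm a,0)$ and
$$D_j=\{\mu\in\mathbb R:\ 2^{-j}\le|\mu|\le2^j\}.$$
Throughout, $n\ge2$.

Section 2 collects background material. Section 3 treats the largest exponent and Section 4 the others. Section 5 gives examples and Section 6 concludes. The proofs are in Appendix A.

## 2. Review of Lyapunov exponents and potential theory

Let $X(t,\mu)$ be the fundamental matrix of (1) with $X(0,\mu)=I$. For $\xi\ne0$ put
$$\chi(\xi)=\limsup_{t\to\infty}t^{-1}\log|X(t,\mu)\xi|.$$
The LEs are the values of $\chi$ counted with multiplicity [2]. They may be infinite if $A$ is unbounded. Equivalently,

$$\lambda_k(\mu)=\min_{\dim V=n-k+1}\ \limsup_{t\to\infty}\frac1t\log\|X(t,\mu)|_V\|.\tag{2}$$

We call $f:\mathbb R\to[-\infty,\infty]$ an *upper-limit function* if it is the pointwise upper limit of a sequence of continuous real functions. The next lemma is known (see [17, 1, 3]); we include its short proof.

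**Lemma 2.1.** *A function $f$ is an upper-limit function if and only if $\{f\ge r\}$ is a $G_\delta$ set for every real $r$. For $A\in\mathcal M_n^*$, every $\lambda_k$ is an upper-limit function.*

A set is *polar* if it has outer logarithmic capacity zero. A property holds *quasi-everywhere* (q.e.) if it holds outside a polar set. We use the following results, all of which are in [15].

- **P1** (Brelot–Cartan). Let $u_j$ be subharmonic on $\mathbb C$ and locally uniformly bounded. The upper semicontinuous regularization of $\limsup u_j$ is subharmonic and equals $\limsup u_j$ q.e.
- **P2** (Evans). A nonempty compact polar set $Z$ carries a probability measure $\sigma$ whose potential $\int\log|z-\zeta|\,d\sigma(\zeta)$ equals $-\infty$ on $Z$.
- **P3** (Riesz). Suppose a subharmonic function on $\mathbb C$ equals $a\log|z-z_0|+\mathrm{const}$ outside a closed disc centred at $z_0$. Then it is a constant plus the potential of a positive measure of mass $a$ on that disc.

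### 2.1. Transition matrices on finite intervals

**Definition 2.2.** A *word* is a finite product $W(\mu)=e^{\mu A_m}\cdots e^{\mu A_1}$ with constant real matrices $A_i$. Its *length* is $\operatorname{len}W=\sum_i\|A_i\|$.

For any $T>0$, a word is the transition matrix over an interval of duration $T$ of a piecewise constant system (1) with $\|A(t)\|\le\operatorname{len}W/T$. We then say that $W$ is *run* in time $T$, and that it is run at *unit speed* if $T=\operatorname{len}W$. Transposes and inverses of words are words of the same length.

The following is a Weierstrass-type statement of the kind used in ensemble control. It gives no bound on the length.

**Lemma 2.3.** *Let $D\subset\mathbb R\setminus\{0\}$ be a finite union of compact intervals, let $y,y':D\to\mathbb R^n\setminus\{0\}$ be continuous, and let $\delta>0$. There is a word $W$ with $|Wy-y'|<\delta$ on $D$.*

*Remark 2.4.* All systems constructed below are piecewise constant. They can be made $C^\infty$ without changing any LE. Split the intervals of constancy into pieces on which $\int\|A\|\le1$. On each piece multiply $A$ by a smooth function with values in $[0,2]$ and mean one that vanishes near the endpoints. This changes $X(t,\mu)$ by a left factor which, together with its inverse, has norm at most $e^{|\mu|}$.

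## 3. The largest exponent

In this section we first build planar words with prescribed norm and known length. We then use them to characterize $\lambda_1$.

### 3.1. Synthesis of planar systems

For a real polynomial $P$ with $P(0)=0$ define

$$\ell(P)=\frac1\pi\int_{-\infty}^{\infty}\frac{\log(1+P(x)^2)}{x^2}\,dx .$$

**Lemma 3.1.** *There is a $2\times2$ word $W$ of length $\ell(P)$ such that $\det W=1$ and $\log\|W(\mu)\|=\operatorname{arsinh}|P(\mu)|$ for all real $\mu$.*

This is a form of Darlington synthesis, combined with Potapov's factorization [14, 5]. We give an elementary proof that also yields the length. The next proposition supplies the polynomials. It is essential that its constant does not depend on $h$, $x_0$, $R$ or $\varepsilon$.

**Proposition 3.2.** *Let $M>0$ and let $u$ be subharmonic on $\mathbb C$ with $0\le u(z)\le M|z|$. Let $h:\mathbb R\to[0,\infty]$ be lower semicontinuous, with $u\le h$ q.e. on $\mathbb R$. Given $x_0\in\mathbb R$ and $R,\varepsilon>0$, there are $T>0$ and a real polynomial $P$ with $P(0)=0$ and $\ell(P)\le250MT$ such that $v=T^{-1}\operatorname{arsinh}|P|$ satisfies*

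$$v\le h+\varepsilon\ \text{ on }[-R,R],\qquad v(x_0)>\min(u(x_0),h(x_0))-\varepsilon .$$

### 3.2. The criterion

**Definition 3.3.** A function $f:\mathbb R\to\mathbb R$ is a **subharmonic trace** if there are a constant $M$ and a subharmonic function $u$ on $\mathbb C$ such that

$$u(z)\le M|z|\ \text{ on }\mathbb C,\qquad f\le u\ \text{ on }\mathbb R,\qquad f=u\ \text{ q.e. on }\mathbb R.$$

**Theorem 3.4.** *For $f:\mathbb R\to\mathbb R$ the following statements are equivalent.*

- **S1.** *$f=\lambda_1$ for some $A\in\mathcal M_n$.*
- **S2.** *$f$ is an upper-limit function and a subharmonic trace, and there is $b\in\mathbb R$ with $f(\mu)\ge b\mu$ for all $\mu$.*

In particular, the class of largest exponents is the same in all dimensions $n\ge2$. Also, $\lambda_1$ is upper semicontinuous at quasi-every point, since this holds wherever $\lambda_1=u$.

The construction can prescribe the other exponents at the same time, provided they also have a linear minorant.

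**Theorem 3.5.** *Let $f_1\ge\dots\ge f_n$ be real functions on $\mathbb R$, and suppose that $f_n(\mu)\ge b\mu$ for some $b$ and all $\mu$. There is $A\in\mathcal M_n$ with $\lambda_k=f_k$ for all $k$ if and only if every $f_k$ is an upper-limit function and $f_1$ is a subharmonic trace.*

The *exponential stability set* of (1) is $\{\mu:\lambda_1(\mu)<0\}$.

**Corollary 3.6.** *A set is the exponential stability set of some $A\in\mathcal M_n$ if and only if it lies in $(0,\infty)$ or in $(-\infty,0)$ and is the union of an open set and a polar $F_\sigma$ set.*

## 4. The lower exponents

A lower exponent need not have a linear minorant, and it may be negative on both half-lines. To realize such functions we use one auxiliary system. For $\mu>0$ it contracts all directions equally. For $\mu<0$ it contracts a hyperplane.

**Proposition 4.1.** *Put $\Lambda=4n-2$. There are a bounded piecewise constant system (1), with fundamental matrix $Y(s,\mu)$, and times $s_m\to\infty$ with the following properties. The limits and error terms are locally uniform in $\mu\neq0$.*

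*(a) For $\mu>0$, the matrices $e^{2\mu s_m}Y(s_m,\mu)$ converge to an invertible matrix $Y_\infty(\mu)$, and*
$$\log\|Y(s,\mu)\|\le-2\mu s+O(1+\sqrt s).$$

*(b) For $\mu<0$ there is a hyperplane $E(\mu)$, with a continuous unit normal $\psi(\mu)$, such that*
$$\log\|Y(s,\mu)|_{E(\mu)}\|\le-2|\mu|s+O(1+\sqrt s),\qquad \log|Y(s,\mu)\psi(\mu)|=\Lambda|\mu|s+O(1+\sqrt s).$$

We run this system with alternating sign on longer and longer intervals. When all directions contract equally, Lemma 2.3 lets us position the hyperplane that will be contracted next. The exponentially small angles between successive hyperplanes then determine the second exponent.

**Theorem 4.2.** *Let $2\le k\le n$ and $g:\mathbb R\to[-\infty,\infty]$.*

*(a) $g=\lambda_k$ for some $A\in\mathcal M_n$ if and only if $g$ is an upper-limit function and $|g(\mu)|\le M|\mu|$ for some $M$ and all $\mu$.*

*(b) $g=\lambda_k$ for some $A\in\mathcal M_n^*$ if and only if $g$ is an upper-limit function and $g(0)=0$.*

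## 5. Examples

### 5.1. Lipschitz exponents

Every convex function with $|f(\mu)|\le M|\mu|$ is a largest exponent in $\mathcal M_n$. To see this, take $u(z)=f(\operatorname{Re}z)$ in Theorem 3.4.

The function $f(\mu)=\min(|\mu|,1)$ is a largest exponent in $\mathcal M_n^*$ by [7], and a second exponent in $\mathcal M_n$ by Theorem 4.2. It is not a largest exponent in $\mathcal M_n$.

Indeed, suppose that $u$ is as in Definition 3.3, and put $w(z)=u(1+z)-1$, so that $w(0)\ge0$. The function $H(z)=\pi^{-1}\operatorname{Im}(z\log z)$ is harmonic in the upper half-plane and has boundary values $\min(x,0)$. On the upper half of the unit disc, $w-H$ is subharmonic and bounded above. Its upper limit is nonpositive at quasi-every point of the diameter. The extended maximum principle [15] bounds it by a multiple of the harmonic measure of the semicircle, so $w\le H+O(|z|)$. The same holds for $w(\bar z)$. The mean of $w$ over $|z|=r$ is therefore at most $2\pi^{-2}r\log r+O(r)$. This is negative for small $r$, which contradicts the sub-mean inequality.

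### 5.2. Stability sets

By Corollary 3.6, there is a bounded planar family that is exponentially stable exactly for the positive rational $\mu$.

The middle-thirds Cantor set $K\subset[1,2]$ has empty interior and positive capacity. It is thus not the exponential stability set of a bounded family in any dimension. It does occur with unbounded coefficients, because $2\mu^--\mu\mathbf 1_K(\mu)$ satisfies Karpuk's conditions.

## 6. Concluding remarks

Theorems 3.4 and 4.2, together with [7], describe each Lyapunov exponent of (1) as a function of the parameter, in every dimension, with or without a bound on the coefficients. Beyond linear growth, the bound imposes a potential-theoretic condition on the largest exponent and no condition on any other exponent taken by itself. Theorem 3.5 describes the exponents jointly when $\lambda_n$ has a linear minorant. We have not described the joint spectra without this assumption. Further relations then appear, the simplest being Lyapunov's inequality, which gives $\lambda_1+\dots+\lambda_n$ a linear minorant.

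## Appendix A. Proofs

### Proof of Lemma 2.1

If $f=\limsup\varphi_j$ with continuous $\varphi_j$, then $\{f\ge r\}=\bigcap_m\bigcup_{j\ge m}\{\varphi_j>r-1/m\}$ is $G_\delta$.

Conversely, write $\{f\ge r\}=\bigcap_mU(r,m)$ with open sets that decrease in $m$. Let $(r_i)$ list the rationals, each infinitely often, and put
$$U_i=\bigcap\{U(r_l,i):\ l\le i,\ r_l\le r_i\}\supset\{f\ge r_i\}.$$
Choose continuous functions $\beta_{ij}:\mathbb R\to[0,1]$, $j\ge1$, vanishing off $U_i$, so that at each point of $U_i$ only finitely many are nonzero and at least one equals $1$. Arrange the functions
$$\varphi_{ij}=r_i-(|r_i|+i+j)(1-\beta_{ij})$$
in one sequence. Let $r$ be rational. If $f(x)\ge r$, infinitely many $\varphi_{ij}(x)$ equal $r$. If $f(x)<r$, only finitely many $i$ satisfy both $r_i\ge r$ and $x\in U_i$, so only finitely many $\varphi_{ij}(x)$ are at least $r$. The upper limit is therefore $f$.

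Finally, by (2), $\{\lambda_k<r\}$ is the union over $m$ of the sets of $\mu$ for which some $V$ of dimension $n-k+1$ satisfies $\|X(t,\mu)|_V\|\le me^{(r-1/m)t}$ for all $t\ge0$. These sets are closed because the Grassmannian is compact. ∎

### Proof of Lemma 2.3

Let $\mathcal G$ be the closure of the group of words in $C(D,GL_n(\mathbb R))$. For $a\ne b$ and real $c,\gamma$,

$$e^{-c\mu e_ae_a^\top}\,e^{\gamma\mu e_ae_b^\top}\,e^{c\mu e_ae_a^\top}=I+\gamma\mu e^{-c\mu}e_ae_b^\top .\tag{3}$$

By the Weierstrass theorem, the functions $\mu e^{-c\mu}$ span a dense subspace of $C(D)$. Hence $\mathcal G$ contains the elementary matrices $I+q\,e_ae_b^\top$ for all $q\in C(D)$.

Gaussian elimination with these matrices reduces any continuous map $D\to SL_n(\mathbb R)$ close to $I$ to a diagonal one. A diagonal map of determinant one is also a product of elementary matrices. Indeed, $\operatorname{diag}(q,1/q)=w(q)w(-1)$, where
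$$w(q)=\begin{pmatrix}1&q\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-1/q&1\end{pmatrix}\begin{pmatrix}1&q\\0&1\end{pmatrix}.$$
So $\mathcal G$ contains a neighbourhood of the identity in the connected group $C(D,SL_n(\mathbb R))$, and hence the whole group.

By path lifting, $y=Ge_1$ and $y'=G'e_1$ for some $G,G'$ in this group. A word close to $G'G^{-1}$ has the required property. ∎

### Proof of Lemma 3.1

We may assume that $d=\deg P\ge1$. Let $z_1,\dots,z_d$ be the zeros of $1+P^2$ in the upper half-plane, with multiplicity. Write
$$F(z)=\prod_{j}(1-z/z_j)=a(z)+ib(z)$$
with real polynomials $a,b$. Then $a^2+b^2=1+P^2$. Put
$$W=\begin{pmatrix}a&P-b\\P+b&a\end{pmatrix},\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
We have $\det W=1$ and $W(0)=I$. Identifying $\mathbb R^2$ with $\mathbb C$, we have $W\xi=F\xi+iP\bar\xi$ on the real line. Thus $\|W\|=|F|+|P|=\exp\operatorname{arsinh}|P|$. It remains to write $W$ as a word of length $\ell(P)$.

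*Factorization of a vector polynomial.* For a unit vector $e$ put $N_e=-e(Je)^\top$. Then $N_e^2=0$, $\|N_e\|=1$ and $\operatorname{tr}(J^\top N_e)=1$.

Let $p$ be an $\mathbb R^2$-valued polynomial of degree $d$, without real zeros, whose argument has total increment $d\pi$ along $\mathbb R$. We claim that $p(x)=\widetilde W(x)p(0)$, where $\widetilde W$ is a product of $d$ factors $I+xcN_e=e^{xcN_e}$ with $c>0$.

The claim is trivial for $d=0$. For $d\ge1$, let $e$ be the direction of the leading coefficient, and write $p=\alpha e+\beta Je$. Then $\deg\beta\le d-1$ and $\beta\not\equiv0$. Measure the argument of $p$ continuously from its limiting direction at $-\infty$, so that it runs from $0$ to $d\pi$. It passes through $\pi,\dots,(d-1)\pi$, which gives $d-1$ distinct zeros of $\beta$. So $\deg\beta=d-1$, and $\beta$ has no other zeros. The argument therefore lies in $(0,\pi)$ near $-\infty$ and in $((d-1)\pi,d\pi)$ near $+\infty$. In particular,
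$$c=-\lim_{x\to+\infty}\frac{\alpha(x)}{x\beta(x)}>0.$$

The polynomial $\tilde p=(\alpha+cx\beta)e+\beta Je$ has degree $d-1$, and $p=(I+xcN_e)\tilde p$. This shear fixes the line $\mathbb Re$ pointwise and preserves each side of it. Hence the argument of $\tilde p$ lies in the same two intervals near $-\infty$ and $+\infty$. Its limiting directions are parallel to each other and not to $e$, so its total increment is $(d-1)\pi$. The claim follows by induction.

*Factorization of $W$.* Choose $\xi$ outside the kernel of the leading coefficient of $W$, so that $p=W\xi$ has degree $d$. Write $p=F\xi(1+\rho)$. On $\mathbb R$ we have $|\rho|<1$. The rational function $\rho$ has the same limit at $\pm\infty$, and this limit is not $-1$. So the argument of $p$ has the same increment as that of $F$, namely $d\pi$.

The claim gives $\widetilde W$ with $\widetilde W\xi=W\xi$. The polynomial matrix $\widetilde W^{-1}W$ fixes $\xi$ and has determinant one. It thus equals $I+r\,\xi(J\xi)^\top$ for a polynomial $r$ with $r(0)=0$. Since $W-\widetilde W=r\,p\,(J\xi)^\top$ has degree at most $d$, we get $r=0$.

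*Length.* We have shown that $W$ is a word of length $\operatorname{tr}(J^\top W'(0))=2b'(0)$. The Poisson formula in the lower half-plane gives
$$\frac{\log|F(-iy)|}{y}=\frac1{2\pi}\int_{\mathbb R}\frac{\log(1+P(x)^2)}{x^2+y^2}\,dx,\qquad y>0.$$
Letting $y\downarrow0$ yields $2b'(0)=\ell(P)$. ∎

### Proof of Proposition 3.2

*Step 1: reductions.* If $\min(u(x_0),h(x_0))=0$, take $P=0$. Otherwise $x_0\ne0$, and we may assume that $x_0=1$. Indeed, suppose that $(P,T)$ solves the problem at the point $1$ for the data
$$u(x_0z)/|x_0|,\qquad h(x_0x)/|x_0|,\qquad R/|x_0|,\qquad\varepsilon/|x_0|.$$
Then $(P(\cdot/x_0),\,T/|x_0|)$ solves the original problem, because $\ell(P(\cdot/x_0))=\ell(P)/|x_0|$.

Multiplying $u$ by $\min(1,h(1)/u(1))$, we arrange that $u(1)\le h(1)$ without changing $\min(u(1),h(1))$. Next replace $h$ by the smaller lower semicontinuous function $\min(h,2M)\mathbf 1_{(1/2,3/2)}$. We still have $u(1)\le h(1)$, and $u\le h$ q.e. on $[1/2,3/2]$. We also assume that $\varepsilon<M$.

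*Step 2: a potential below $h$.* Put $s(z)=\log(6|z-1|)$. The set
$$Z=\{x\in[1/2,3/2]:u(x)>h(x)\}$$
is polar and does not contain $1$. It is a countable union of compact sets, because $u-h$ is upper semicontinuous. Apply P2 to these sets and add the resulting measures with small positive weights. We obtain a measure on $[1/2,3/2]$, of mass at most $M$, whose potential $p$ satisfies
$$p=-\infty\ \text{ on }Z,\qquad p(1)>-\varepsilon/2,\qquad p\le Ms^+ .$$
The last bound follows from $\log(|z-1|+1/2)\le s^+(z)$.

Let $w_1=\max(u,2Ms)$ for $|z-1|<1/2$, and $w_1=2Ms$ elsewhere. Near the circle $|z-1|=1/2$ we have $2Ms>2M>u$, so $w_1$ is subharmonic. The function $w=w_1+p$ satisfies

$$w\le h+3Ms^+\ \text{ everywhere on }\mathbb R,\qquad w(1)>u(1)-\varepsilon/2.\tag{4}$$

By P3, $w(z)=c+a\int\log|z-\zeta|\,d\nu(\zeta)$, where $a>0$ and $\nu$ is a probability measure on the disc $|\zeta-1|\le1/2$.

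*Step 3: discretization.* Let $\zeta_1,\zeta_2,\dots$ be independent points with law $\nu$. The function $\log|1-\zeta|$ is $\nu$-integrable by (4). By the law of large numbers, we can fix a realization for which the empirical measures converge weakly to $\nu$ and the averages of $\log|1-\zeta_j|$ converge to their expectation. For real $x$ put
$$T=2N/a,\qquad Q_N(x)=e^{cT}\prod_{j\le N}(x-\zeta_j)(x-\bar\zeta_j),\qquad q_N=T^{-1}\log Q_N .$$
Then $q_N(1)\to w(1)$. We claim that, for large $N$,

$$q_N\le h+3Ms^++\varepsilon/2\quad\text{on }\mathbb R.\tag{5}$$

For $|x-1|\ge1$, the functions $\zeta\mapsto\log|1-(\zeta-1)/(x-1)|$ are uniformly bounded and equicontinuous on the disc. So $q_N-w\to0$ uniformly there, and (4) applies.

Suppose that (5) fails along a subsequence at points $x_N\to x\in[0,2]$. Truncating the logarithm from below and using weak convergence gives $\limsup q_N(x_N)\le w(x)$. This contradicts (4) and the lower semicontinuity of $h+3Ms^+$. So (5) holds.

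*Step 4: a multiplier.* Fix an odd integer $m\ge\max(12,6R+6)$. Let $K(y)=y^{-1}\sin(m\arcsin(y/m))$. This is a real polynomial, since the numerator is, up to sign, the $m$th Chebyshev polynomial evaluated at $y/m$. It satisfies $K(0)=1$ and
$$|K(y)|\le\min(1,|y|^{-1})\ \ \text{for }|y|\le m,\qquad |K(y)|\le|y|^{-1}(2|y|/m)^m\ \ \text{for }|y|>m.$$
Put
$$L=\lceil4MT\rceil,\qquad G(x)=Q_N(x)\,K(6(x-1))^L,\qquad P(x)=xG(x).$$
By (5),

$$\log|G|\le T(h+\varepsilon/2-Ms^+)\qquad\text{for }|x-1|\le m/6 .\tag{6}$$

For $|x-1|\ge1/2$ we have $h=0$ and $s>1$. Hence (5) and (6) give
$$\log^+|G(x)|\le\begin{cases}3MT,&|x-1|<1/2,\\0,&1/2\le|x-1|\le m/6,\\ Lm\log(12|x-1|/m),&|x-1|>m/6.\end{cases}$$
In the last range $|x|\ge|x-1|/2$. Therefore
$$\int_{\mathbb R}\frac{\log^+|G|}{x^2}\,dx\le4MT+8Lm\int_{m/6}^\infty\frac{\log(12r/m)}{r^2}\,dr=4MT+48(1+\log2)L .$$
Since $\log(1+P^2)\le\log(1+x^2)+2\log^+|G|$, we obtain, for large $N$,
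$$\ell(P)\le2+\frac2\pi(4MT+82L)\le250MT.$$

Finally, $\log^+|P|\le\operatorname{arsinh}|P|\le1+\log^+|P|$. By (6), $v\le h+\varepsilon/2+(1+\log^+R)/T$ on $[-R,R]$. Also $v(1)\ge q_N(1)$. Both required inequalities follow for large $N$. ∎

### Proof of Theorems 3.4 and 3.5

*Necessity.* Let $\|A\|\le M$. By Lemma 2.1, the exponents are upper-limit functions. Liouville's formula and the inequality $\|X\|\ge|\det X|^{1/n}$ give $\lambda_1(\mu)\ge b\mu$, where $b$ is any limit point of $(nt)^{-1}\int_0^t\operatorname{tr}A$ as $t\to\infty$.

The matrix $X(j,z)$ is entire in $z$. So $u_j(z)=j^{-1}\log\|X(j,z)\|$ is subharmonic, and $|u_j(z)|\le M|z|$. Since $A$ is bounded, $\lambda_1=\limsup u_j$ on $\mathbb R$. By P1, $\lambda_1$ is a subharmonic trace.

*Sufficiency.* It is enough to treat Theorem 3.5, because Theorem 3.4 follows on taking $f_1=\dots=f_n=f$. Let $u$ correspond to $f_1$ as in Definition 3.3. Adding $bI$ to $A$ adds $b\mu$ to each exponent. We may therefore replace $f_k$ by $f_k-b\mu$ and $u$ by $(u-b\operatorname{Re}z)^+$. After enlarging $M$, we have $f_n\ge0$ and $0\le u\le M|z|$.

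*Step 1: the polynomials.* Write $f_k=\limsup_m\varphi_{mk}$ with continuous $\varphi_{mk}$. Replacing $\varphi_{mk}$ by $\max_{l\ge k}\varphi_{ml}^+$, we arrange that $\varphi_{m1}\ge\dots\ge\varphi_{mn}\ge0$. The functions $h_m=\sup_{i\ge m}\varphi_{i1}$ are lower semicontinuous and decrease to $f_1$. In particular, $u\le h_m$ q.e.

Apply Proposition 3.2 with $h=h_m$, $R=m$ and $\varepsilon=1/m$ at each $x_0\in[-m,m]$. The resulting function $v$ satisfies $v>\min(u,\varphi_{m1})-1/m$ at $x_0$. By upper semicontinuity, it does so in a neighbourhood of $x_0$. By compactness, finitely many such functions satisfy
$$\min(u,\varphi_{m1})-1/m<\max v\le h_m+1/m\quad\text{on }[-m,m].$$

List these finite families, for $m=1,2,\dots$, as one sequence $v_j=T_j^{-1}\operatorname{arsinh}|P_j|$. If $v_j$ belongs to the $m$th family, put $a_{jk}=\min(v_j,\varphi_{mk})$. Since $f_k\le u$ everywhere on $\mathbb R$, the last display gives

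$$\limsup_jv_j=f_1,\qquad\limsup_ja_{jk}=f_k\qquad\text{everywhere on }\mathbb R.\tag{7}$$

Let $W_j$ be the word that Lemma 3.1 assigns to $P_j$, and put $B_j=\operatorname{diag}(W_j^\top W_j,I_{n-2})$. This word has length at most $500MT_j$, and we always run $B_j$ and $B_j^{-1}$ in time $2T_j$. The matrix $B_j$ is symmetric, with eigenvalues $e^{\pm2T_jv_j}$ and, if $n>2$, the eigenvalue $1$. Note that $v_j(\mu)\le250M|\mu|$.

The set $\{\mu\in D_j:v_j(\mu)\ge1/j\}$ is a finite union of closed intervals, possibly degenerate, and the largest eigenvalue of $B_j$ is simple there. Choose a continuous unit eigenvector for it on this set, and extend it to a continuous unit vector field $\psi_j$ on $D_j$. For $\mu\in D_j$, $y\in\mathbb R^n$, an integer $N\ge0$ and $\tau=2NT_j$, we have

$$e^{\tau(v_j-2/j)}|\langle\psi_j,y\rangle|\le|B_j^Ny|\le e^{\tau/j}|y|+e^{\tau v_j}|\langle\psi_j,y\rangle|.\tag{8}$$

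Where $v_j<1/j$, this follows from $\|B_j^{\pm N}\|\le e^{\tau/j}$.

*Step 2: the system.* We construct words $C_j$, numbers $\tau_j$, and continuous vector fields $\eta_j$ on $\mathbb R\setminus\{0\}$ with $|\eta_j-e_1|<1/2$. Start with $\tau_0=4n$ and $\eta_0=e_1$.

At stage $j\ge1$, use Lemma 2.3 to choose $C_j$ such that $\omega_j=C_j^\top\psi_j$ satisfies $|\omega_j-\eta_{j-1}|\le\exp(-\tau_{j-1}^2)$ on $D_j$. The stage has three parts.

1. Keep $A=0$ until the time exceeds $j(\operatorname{len}C_j+T_j)$. Then run $C_j$ at unit speed.
2. Run $B_j$ a total of $N_j$ times. Choose $N_j$ so that $\tau_j=2N_jT_j$ is at least $j\tau_{j-1}^2$, and at least $j$ times the time at which this part starts.
3. Run $B_j^{-1}$ a total of $N_j$ times. Then run $C_j^{-1}$ at unit speed.

The coefficient is bounded by $\max(1,250M)$, and $X=I$ at the end of each stage. On $D_j$ define

$$\theta_{jk}=\exp\big(\tau_j(a_{jk}-v_j-k/j)\big),\qquad \eta_j=\omega_j-\sum_{k=2}^n\theta_{jk}e_k .\tag{9}$$

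Extend $\eta_j$ to each open half-line by its values at the endpoints of the corresponding component of $D_j$. Since $\theta_{jk}\le e^{-\tau_j/j}$, we have $|\eta_j-\eta_{j-1}|\le n\exp(-\tau_{j-1}^2)$ on $D_j$. These bounds sum to less than $1/2$, so the induction continues.

*Step 3: the exponents.* Fix $\mu\ne0$ and consider $j$ so large that $\mu\in D_j$. We claim that

$$\chi(\xi)=\Big(\limsup_j\gamma_j\Big)^+,\qquad\text{where }\gamma_j=v_j+\tau_j^{-1}\log|\langle\omega_j,\xi\rangle|.\tag{10}$$

Scale $\xi$ so that $|\langle\omega_j,\xi\rangle|\le1$. At a time $t$ in stage $j$, the matrix $X(t,\mu)$ has the form $U$ or $UB_j^NC_j$. Here $U$ and $C_j$ are words of length $o(t)$, and $\tau=2NT_j\le\min(t,\tau_j)$. Moreover, $e^{\tau v_j}|\langle\omega_j,\xi\rangle|\le e^{\tau\gamma_j^+}$. So (8) gives $|X(t,\mu)\xi|\le e^{t\gamma_j^++o(t)}$, which is the upper bound in (10).

For the lower bound, $\chi(\xi)\ge0$ because $X$ returns to $I$. The second part of stage $j$ ends at time $\tau_j(1+o(1))$, and there (8) gives $|X\xi|\ge e^{\tau_j(\gamma_j-2/j)}$. This proves (10).

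The vectors $\eta_j(\mu)$ converge to a vector $\eta$ with nonzero first component, and $|\eta-\eta_j|=O(\exp(-\tau_j^2))$. Thus $y_1=\langle\eta,\xi\rangle$ and $y_k=\xi_k$, $k\ge2$, are linear coordinates on $\mathbb R^n$. By (9),
$$\langle\omega_j,\xi\rangle=y_1+\sum_{k\ge2}\theta_{jk}y_k+O(\exp(-\tau_j^2)).$$
Here $\theta_{j2}\to0$, $\theta_{j,k+1}/\theta_{jk}\le e^{-\tau_j/j}\to0$, and $\theta_{jn}\ge e^{-O(\tau_j)}$. So the first nonzero coordinate dominates the sum. If this coordinate is $y_k$, then (7), (9) and (10) give $\chi(\xi)=f_k(\mu)$. Hence $\lambda_k(\mu)=f_k(\mu)$ for all $k$. At $\mu=0$ both sides vanish. ∎

### Proof of Corollary 3.6

Let $\Sigma=\{\lambda_1<0\}$, and let $u$ correspond to $\lambda_1$ as in Definition 3.3. The inequality $\lambda_1\ge b\mu$ confines $\Sigma$ to one open half-line. The set $G=\{\mu\in\mathbb R:u(\mu)<0\}$ is open and contained in $\Sigma$. The difference $\Sigma\setminus G$ is $F_\sigma$ by Lemma 2.1. It is polar because $\lambda_1<u$ on it.

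Conversely, changing the sign of $A$ if necessary, let $\Sigma=G\cup\bigcup_{j\ge1}Z_j\subset(0,\infty)$, with $G$ open and each $Z_j$ compact and polar. Choose a smooth $\rho\ge0$ with $\{\rho>0\}=G$ and $|\rho|,|\rho'|,|\rho''|\le1$. For $z=x+iy$ put
$$u(z)=2x^-+\begin{cases}\max(y^2-\rho(x),\,3|y|-1),&|y|<1,\\3|y|-1,&|y|\ge1.\end{cases}$$
The two formulas agree near $|y|=1$, so $u$ is subharmonic. Also $u\le4|z|$, and $u=2x^--\rho$ on $\mathbb R$. The function
$$f(x)=2x^--\rho(x)-x^+\sum_{j\ge1}2^{-j}\mathbf 1_{Z_j}(x)$$
is therefore a subharmonic trace. It is lower semicontinuous, so it is an upper-limit function by Lemma 2.1. Moreover, $f(x)\ge-2x$ and $\{f<0\}=\Sigma$. Theorem 3.4 applies. ∎

### Proof of Proposition 4.1

Let $\Gamma=\sum_{a<n}e_ae_{a+1}^\top$. For $l\ge1$ put
$$q_l=\mu e^{-2l\mu},\qquad G_l=(I+q_l\Gamma)(I+q_l\Gamma)^\top .$$
We have $I+q_l\Gamma=(I+q_le_{n-1}e_n^\top)\cdots(I+q_le_1e_2^\top)$. By (3), $e^{-2l\mu}G_l^{-1}$ is a word of length at most $2(n-1)(4l+1)+2l\le10nl$. Run it in time $l$, for $l=1,2,\dots$ in turn. The resulting system is bounded, and with $s_m=m(m+1)/2$,
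$$Y(s_m,\mu)=e^{-2\mu s_m}(G_1\cdots G_m)^{-1}.$$
Since $s_{m+1}-s_m=O(1+\sqrt{s_m})$, it suffices to prove the estimates at the times $s_m$.

For $\mu>0$, the series $\sum\|G_l-I\|$ converges locally uniformly, and $\det G_l=1$. This proves (a).

For $\mu<0$, write $G_l=q_l^2(\Pi+\Delta_l)$, where $\Pi=\Gamma\Gamma^\top=\operatorname{diag}(1,\dots,1,0)$. The series $\sum\|\Delta_l\|$ converges locally uniformly. Since $\Pi^2=\Pi$ and $\|\Pi\|=1$, for $l>m$ we have
$$\|(\Pi+\Delta_{m+1})\cdots(\Pi+\Delta_l)-\Pi\|\le\exp\Big(\sum_{i>m}\|\Delta_i\|\Big)-1 .$$
By the Cauchy criterion, the products
$$\Pi_m=\lim_{l\to\infty}(\Pi+\Delta_{m+1})\cdots(\Pi+\Delta_l)$$
converge locally uniformly, and $\Pi_m\to\Pi$ as $m\to\infty$.

The matrix $\Pi_0$ is an invertible matrix times $\Pi_m$, so its rank is at least $n-1$. Also $\Pi_0e_n=0$, because $(\Pi+\Delta_l)e_n\to0$. Thus $E(\mu)=\operatorname{range}\Pi_0(\mu)$ is a hyperplane that depends continuously on $\mu<0$, and it has a continuous unit normal $\psi$. The identity
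$$Y(s_m,\mu)\Pi_0=e^{2|\mu|s_m}\Big(\prod_{l\le m}q_l^{-2}\Big)\Pi_m=\mu^{-2m}e^{-2|\mu|s_m}\Pi_m$$
gives the first estimate in (b).

The lower bound for $|Y\psi|$ follows from
$$e^{2n|\mu|s_m}=\det Y(s_m,\mu)\le|Y\psi|\,\|Y|_E\|^{n-1}.$$
The upper bound follows from $\|G_l^{-1}\|\le n^2\max(1,|q_l|)^{2(n-1)}$. Both bounds have the rate $(4n-2)|\mu|$. ∎

### Proof of Theorem 4.2

Necessity follows from Lemma 2.1, from $X(t,0)=I$ and, when $\|A\|\le M$, from $\|X(t,\mu)^{\pm1}\|\le e^{M|\mu|t}$.

For sufficiency it is enough to treat $k=2$. Indeed, take a system of dimension $n-k+2$ whose second exponent is $g$. Adjoin $k-2$ scalar equations $\dot x=\mu a(t)x$, where the time averages of $a$ have upper and lower limits $\pm M$ in case (a), with $a$ bounded, and $\pm\infty$ in case (b). The new exponents are at least $g$. The spectrum of a direct sum is the union of the spectra, so the enlarged system has $\lambda_k=g$.

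Let $k=2$. Choose continuous functions $\varphi_j$ whose upper limit is $g$ both along even $j$ and along odd $j$. This is achieved by repeating each term of a sequence twice. Choose $M_j\ge1$ with $|\varphi_j(\mu)|\le M_j|\mu|$ on $D_j$. In case (a), truncate $\varphi_j$ at $\pm M|\mu|$ and take $M_j$ constant. Put
$$\sigma_j=(-1)^j,\qquad D_j^\pm=\{\mu\in D_j:\pm\sigma_j\mu>0\},$$
so that $D_{j-1}^-\subset D_j^+$.

*Step 1: the system.* Let $t_0=S_0=0$. Stage $j$ starts at time $t_{j-1}$. It first runs the system of Proposition 4.1 with sign $\sigma_j$ and speed $M_j$, so that
$$X(t_{j-1}+s/M_j,\mu)=Y(s,\sigma_j\mu)X_{j-1},\qquad0\le s\le S_j .$$
Here $X_{j-1}=X(t_{j-1},\mu)$, and $S_j$ is one of the times $s_m$. From time $t_j'=t_{j-1}+S_j/M_j$ the stage runs a word $C_j$ at unit speed, and it ends at $t_j=t_j'+\operatorname{len}C_j$. In case (a) the coefficient is bounded.

On $D_j^-$ define

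$$\omega_j=\frac{X_{j-1}^\top\psi(\sigma_j\mu)}{|X_{j-1}^\top\psi(\sigma_j\mu)|},\qquad \theta_j=\exp\Big(\frac{\varphi_jS_j}{M_j}-\Lambda|\mu|S_j-S_j^{2/3}\Big)\le e^{-|\mu|S_j}.\tag{11}$$

We choose first $C_j$ and then $S_j$, so that the following conditions hold.

- **C1.** $S_j\ge jS_{j-1}$, $\ S_j\ge(jM_j)^3$, and $S_j/M_j\ge j(t_{j-1}+\operatorname{len}C_j)$.
- **C2.** $\|X_{j-1}^{\pm1}\|\le e^{\sqrt{S_j}}$ on $D_j$.
- **C3.** $\|X_j\|\le e^{-M_j|\mu|t_j}$ on $D_j^+$.
- **C4.** If $j\ge2$, then $\theta_{j-1}/2\le|\omega_{j+1}-\omega_{j-1}|\le2\theta_{j-1}$ on $D_{j-1}^-$.

For any fixed $C_j$, conditions C1–C3 hold once $S_j$ is large. For C3, use Proposition 4.1(a) and the fact that $M_jt_j-S_j$ does not depend on $S_j$. Take $C_1=I$.

To obtain C4, choose a continuous unit vector field $\omega^*$ on the interval $D_{j-1}^-$ with $|\omega^*-\omega_{j-1}|=\theta_{j-1}$. By Lemma 2.3, there is a word $C_j$ such that the unit vector in the direction of
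$$X_{j-1}^\top\,Y_\infty(\sigma_j\mu)^\top\,C_j^\top\,\psi(\sigma_{j+1}\mu)$$
is within $\frac14\min\theta_{j-1}$ of $\omega^*$ on that interval. By Proposition 4.1(a), $\omega_{j+1}$ converges uniformly to this unit vector as $S_j\to\infty$. So C4 also holds for large $S_j$.

*Step 2: the limiting hyperplane.* Fix $\mu\ne0$. Call $j$ *active* if $\sigma_j\mu<0$, and consider only large $j$. Constants may now depend on $\mu$. We write $E$ and $\psi$ for $E(-|\mu|)$ and $\psi(-|\mu|)$.

By (11) and C1, $\theta_{j+2}/\theta_j\to0$ along active $j$. By C4, the vectors $\omega_j$ converge along active $j$ to a unit vector $\omega$, and

$$\theta_j/4\le|\omega-\omega_j|\le4\theta_j .\tag{12}$$

For active $j$ and a unit vector $\xi$, we use the orthogonal decomposition

$$X_{j-1}\xi=y+|X_{j-1}^\top\psi|\,\langle\omega_j,\xi\rangle\,\psi,\qquad y\in E,\quad|y|\le\|X_{j-1}\|.\tag{13}$$

*Step 3: the upper bound.* Put $r(t)=\|X(t,\mu)|_{\omega^\perp}\|$, and let $c>g(\mu)$ be real. For large $j$ we have $-M_j|\mu|\le\varphi_j(\mu)<c$.

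Let $j$ be active. Condition C3 at stage $j-1$ gives $\|X_{j-1}\|\le e^{ct_{j-1}}$. For $0\le s\le S_j$, Proposition 4.1(b) gives
$$\|Y(s)|_E\|\le Ke^{-|\mu|s}\le Ke^{cs/M_j}$$
with $K$ independent of $j$. Together with (11), it also gives
$$\log\big(\theta_j|Y(s)\psi|\big)\le\frac{\varphi_js}{M_j}+\Big(\frac{\varphi_j}{M_j}-\Lambda|\mu|\Big)(S_j-s)+O\big(\sqrt{S_j}\big)-S_j^{2/3}\le\frac{cs}{M_j}.$$
By (12) and (13), $r(t)\le(K+4)e^{ct}$ on $[t_{j-1},t_j']$.

By C1, running $C_j$ or $C_{j+1}$ takes time $o(t)$ and changes $\log r(t)$ by $o(t)$. On the interval $[t_j,t_{j+1}']$ between them, Proposition 4.1(a) gives
$$r(t)\le K'e^{-M_{j+1}|\mu|(t-t_j)}r(t_j)\le K'e^{c(t-t_j)}r(t_j).$$
Hence $r(t)\le e^{ct+o(t)}$ on $[t_{j-1},t_{j+1}]$. As $j$ runs over the active indices, these intervals cover all large times. The errors do not accumulate, because the estimate on each interval starts from C3. By (2), $\lambda_2(\mu)\le g(\mu)$.

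*Step 4: the lower bound.* Let $V$ be any hyperplane. For every large active $j$, it contains a unit vector $\xi_j$ with $|\langle\omega_j,\xi_j\rangle|\ge\theta_j/8$. For $V=\omega^\perp$ this follows from (12). For any other $V$ it follows from $\omega_j\to\omega$ and $\theta_j\to0$. By (13) and C2,
$$|X(t_j',\mu)\xi_j|\ge\tfrac18e^{-\sqrt{S_j}}\,\theta_j\,|Y(S_j)\psi|-e^{\sqrt{S_j}}\,\|Y(S_j)|_E\| .$$
The first term equals $\exp\big(\varphi_jS_j/M_j-S_j^{2/3}+O(\sqrt{S_j})\big)$. The second is at most $\exp\big(-2|\mu|S_j+O(\sqrt{S_j})\big)$. It is negligible because $\varphi_j/M_j\ge-|\mu|$. Therefore
$$\log\|X(t_j',\mu)|_V\|\ge\varphi_jS_j/M_j-2S_j^{2/3}.$$
By C1, $t_j'M_j/S_j\to1$ and $S_j^{2/3}/t_j'\le1/j$. Divide by $t_j'$ and take the upper limit along active $j$. Since $V$ was arbitrary, (2) gives $\lambda_2(\mu)\ge g(\mu)$. At $\mu=0$ both functions vanish. ∎

## References

[1] E. A. Barabanov, V. V. Bykov and M. V. Karpuk, Functions defined by $n$-tuples of the Lyapunov exponents of linear differential systems continuously depending on the parameter uniformly on the semiaxis, in *International Workshop QUALITDE-2017*, Tbilisi, 2017.

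[2] L. Barreira and Ya. B. Pesin, *Lyapunov Exponents and Smooth Ergodic Theory*, American Mathematical Society, 2002.

[3] V. V. Bykov, Complete description of the Lyapunov spectra of continuous families of linear differential systems with unbounded coefficients, *Izv. Math.* 84 (2020), 1037–1055.

[4] W. Craig and B. Simon, Subharmonicity of the Lyaponov index, *Duke Math. J.* 50 (1983), 551–560.

[5] L. de Branges, *Hilbert Spaces of Entire Functions*, Prentice-Hall, 1968.

[6] M. R. Herman, Une méthode pour minorer les exposants de Lyapounov et quelques exemples montrant le caractère local d'un théorème d'Arnold et de Moser sur le tore de dimension 2, *Comment. Math. Helv.* 58 (1983), 453–502.

[7] M. V. Karpuk, A complete description of the largest Lyapunov exponent of a linear differential system with a parameter multiplier (in Russian), *Vestsi Nats. Akad. Navuk Belarusi, Ser. Fiz.-Mat. Navuk*, 2015, no. 3.

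[8] M. V. Karpuk, A complete description of the largest Lyapunov exponent of linear differential systems with parameter-multiplier as function of parameter, in *International Workshop QUALITDE-2015*, Tbilisi, 2015.

[9] A. V. Lipnitskii, Description of the structure of irregularity sets of linear differential systems with a linear parameter (in Russian), *Differ. Uravn.* 57 (2021), 473–487.

[10] E. K. Makarov, Sets of irregularity of linear systems with a parameter multiplying the derivative, *Differ. Equ.* 24 (1988), 1413–1419.

[11] V. M. Millionshchikov, Baire classes of functions and Lyapunov exponents. I (in Russian), *Differ. Uravn.* 16 (1980), 1408–1416.

[12] L. M. Pecora and T. L. Carroll, Master stability functions for synchronized coupled systems, *Phys. Rev. Lett.* 80 (1998), 2109–2112.

[13] O. Perron, Die Ordnungszahlen linearer Differentialgleichungssysteme, *Math. Z.* 31 (1930), 748–766.

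[14] V. P. Potapov, The multiplicative structure of $J$-contractive matrix functions (in Russian), *Trudy Moskov. Mat. Obshch.* 4 (1955), 125–236.

[15] T. Ransford, *Potential Theory in the Complex Plane*, Cambridge University Press, 1995.

[16] E. B. Saff and V. Totik, *Logarithmic Potentials with External Fields*, Springer, 1997.

[17] W. Stepanoff, Sur les suites des fonctions continues, *Fund. Math.* 11 (1928), 264–274.

[18] V. I. Zubov, *Oscillations and Waves* (in Russian), Leningrad University Press, 1989.
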